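\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\X}{{\cal X}}
\newcommand{\J}{{\mathbf J}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\am}{{\rm am}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ba}{\bar\alpha}
\newcommand{\bb}{\bar\beta}
\newcommand{\ds}{\dot s}
\newcommand{\dw}{\dot w}
\newcommand{\he}{\widehat\varepsilon}

\begin{document}
\title{Cluster $\X$-varieties and braid relations:\\ one proof for all types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

{\bf 1.1 Summary.}
Let $G$ be a split semisimple adjoint group. Fock and Goncharov \cite{FG} attach a seed to every word in the positive and negative simple roots, and map the torus of this seed to $G$. Their main theorem, \cite[Theorem 3.5]{FG}, says that this map is Poisson, and that the braid relations lift to cluster transformations compatible with it. The hard case is the relation of type $G_2$. They unfold it to sixteen moves in type $D_4$ and find the resulting rational functions by computer. A second computer calculation shows that ten mutations produce the same functions.

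This paper proves the theorem by an argument which does not distinguish between $A_2$, $B_2$ and $G_2$. A braid relation of length $m$ is realized by $\binom{m-1}{2}$ mutations. There is no folding, and the transition functions are never computed. The only matrices that have to be multiplied are of size two.

\vskip 3mm
{\bf 1.2 Description of the results.}

\paragraph{1.2.1 The theorem.}
Theorem \ref{main} below is \cite[Theorem 3.5]{FG}, with all seven of its maps, for arbitrary words and with the frozen vertices included. For $G_2$ the count is worded in \cite{FG} as ``at least $10$'' mutations, and the proof there exhibits ten. We also obtain ten. That no shorter sequence exists is neither proved there nor claimed here. The appendices of \cite{FG}, on triples of flags, are a separate subject and are not treated.

\paragraph{1.2.2 The method.}
Two operations on words come from $SL_2$. One moves a negative letter past a positive one, and costs at most one mutation. The other changes the sign of the first letter, and affects only frozen coordinates. Combining them, we can carry the first letter to the end of the positive part of a word, where it arrives with a bar.

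Write a braid relation of length $m$ as $K\beta^*=\beta K$, where $K$ is an alternating word of length $m-1$ and $\beta,\beta^*$ are letters. On each side, carry the letters of $K$ to the right, one after another. For $G_2$ this looks as follows, with the number of mutations written over each arrow:
$$
\begin{array}{l}
\alpha\beta\alpha\beta\alpha\beta\stackrel{2}{\to}
\beta\alpha\beta\alpha\beta\ba\stackrel{2}{\to}
\alpha\beta\alpha\beta\bb\ba\stackrel{1}{\to}
\beta\alpha\beta\ba\bb\ba\stackrel{1}{\to}
\alpha\beta\bb\ba\bb\ba\stackrel{0}{\to}
\beta\ba\bb\ba\bb\ba,\\[2mm]
\beta{\cdot}\alpha\beta\alpha\beta\alpha\stackrel{2}{\to}
\beta{\cdot}\beta\alpha\beta\alpha\ba\stackrel{1}{\to}
\beta{\cdot}\alpha\beta\alpha\bb\ba\stackrel{1}{\to}
\beta{\cdot}\beta\alpha\ba\bb\ba\stackrel{0}{\to}
\beta{\cdot}\alpha\bb\ba\bb\ba\stackrel{0}{\to}
\beta{\cdot}\ba\bb\ba\bb\ba.
\end{array}
$$
Both sides arrive at the same word. They also arrive at the same coordinates, because these can be read off from Gauss decompositions which depend only on the group element. The braid move is the first row followed by the inverse of the second.

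\paragraph{1.2.3 Earlier work.}
The mutation sequences for braid moves are an input to much later work, for example \cite{W,SW,GS,M}. The treatments of the non simply-laced moves known to me rest on folding \cite{FG,CGGLSS,GLS,JO} or on explicit calculation in each type \cite{FG,LO}. The count $\binom{m-1}{2}$ is recorded in \cite[Remark 4.4]{GLS}.

The tools used here are not new. The change of sign is the reflection map of Shen and Weng \cite{SW}, who proved that it is a quasi-cluster transformation and built the Donaldson--Thomas transformation out of such maps. This is the closest earlier work. For $G_2$ the six mutations of the first row appear in \cite{Z} as a rotation of three flags. Comparing two factorizations through a Gauss decomposition of $\dw^{-1}g$ is the idea of the twist map \cite{BFZ,BZ,FZ}. The double inductive weaves of \cite{CGGLSS} and the double braid moves of \cite{GLS} suggested that a long move might be assembled from short ones. What I have not seen elsewhere is the comparison of the two rows above, and its use to prove the theorem.

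\paragraph{1.2.4 Proofs.}
No result of the papers just mentioned is assumed. The rank one moves and the Poisson property are handled essentially as in \cite{FG}, and are proved again. We quote only the basic properties of a single mutation and textbook facts on reductive groups, listed in Subsections 2.1 and 3.1. The new argument occupies Subsections 3.5--3.7.

\section{Mutations and amalgamation}

{\bf 2.1 Mutations.}
A {\em seed} consists of a finite set of vertices, some of them frozen, positive integers $d_i$, and a rational matrix $\varepsilon_{ij}$. The matrix $\he_{ij}=\varepsilon_{ij}d_j$ must be skew-symmetric, and $\varepsilon_{ij}$ must be an integer unless $i$ and $j$ are both frozen. The torus of the seed has coordinates $x_i$ and the bracket $\{x_i,x_j\}=\he_{ij}x_ix_j$.

The {\em mutation} at an unfrozen vertex $v$ inverts $x_v$ and changes the sign of the row and column $v$ of $\varepsilon$. For $i,j\neq v$ it is given by
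\begin{equation}\label{mut}
x_i'=x_i\bigl(1+x_v^{\,{\rm sgn}\,\varepsilon_{iv}}\bigr)^{\varepsilon_{iv}},\qquad
\varepsilon'_{ij}=\varepsilon_{ij}+[\varepsilon_{iv}]_+[\varepsilon_{vj}]_+-[-\varepsilon_{iv}]_+[-\varepsilon_{vj}]_+,
\end{equation}
where $[a]_+=\max(a,0)$. A mutation is an involution and a birational Poisson map \cite{FG2}. A {\em cluster transformation} is a composition of mutations and isomorphisms of seeds.

For a Laurent monomial $M=\prod x_i^{n_i}$ put $\langle M,v\rangle=\sum n_i\varepsilon_{iv}$. This number can be read off from the bracket:
\begin{equation}\label{pair}
\{M,x_v\}=d_v\langle M,v\rangle\,Mx_v .
\end{equation}

\begin{lemma}\label{zero}
Let $i$ be frozen, and suppose that $\varepsilon_{iv}=0$ for all $v$ in a set $S$ of unfrozen vertices. Then no sequence of mutations at vertices of $S$ changes $x_i$.
\end{lemma}

{\bf Proof.} By (\ref{mut}), one such mutation changes neither $x_i$ nor the row $i$ of $\varepsilon$. $\square$

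\vskip 3mm
{\bf 2.2 Amalgamation.}
To amalgamate several seeds, glue some of their frozen vertices having equal $d_i$, and add up their matrices, extended by zero. Some glued vertices may then be {\em defrosted}, that is, declared unfrozen. The amalgamation map $\am$ goes from the product of the tori to the new torus, and multiplies the coordinates at glued vertices. It is a surjective homomorphism, and it is Poisson because the matrices add.

\begin{lemma}\label{amal}
Mutation at an unfrozen vertex of one of the factors commutes with amalgamation, both on seeds and on tori.
\end{lemma}

{\bf Proof.} Such a vertex is glued to nothing, so it keeps its coordinate, its row and its column. The factor and the summand in (\ref{mut}) depend only on these data, and are trivial outside the given seed. $\square$

\section{The seeds of words and the braid relations}

{\bf 3.1 Notation and identities in rank one.}
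We work with complex points; all maps are defined over ${\mathbb Q}$. Let $H$ be the Cartan subgroup of $G$, let $B^\pm=N^\pm H$ be the opposite Borel subgroups, and let $\Pi$ be the set of simple roots. For a root $\theta$, let $U_\theta$ be its root subgroup and $d_\theta=(\theta,\theta)/2$, scaled to be an integer. Put $C_{\alpha\beta}=(\alpha,\beta)/d_\alpha$.

Fix Chevalley generators $e_\alpha,f_\alpha,h_\alpha$, and set
$$
E^\alpha(t)=\exp(te_\alpha),\quad F^\alpha(t)=\exp(tf_\alpha),\quad E^\alpha=E^\alpha(1),\quad F^\alpha=F^\alpha(1).
$$
Let $H^\alpha(t)\in H$ be the element on which $\alpha$ takes the value $t$ and the other simple roots take the value $1$. The coroot of $\alpha$ is $H_\alpha(t)=\prod_{\delta\in\Pi} H^\delta(t)^{C_{\alpha\delta}}$. Let $\ds_\alpha$ be the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ under the homomorphism $SL_2\to G$ attached to $\alpha$. Multiplying matrices in $SL_2$ gives
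\begin{equation}\label{sl2}
E^\alpha=F^\alpha\ds_\alpha F^\alpha,\qquad
F^\alpha E^\alpha(x)=E^\alpha\Bigl(\frac{x}{1+x}\Bigr)F^\alpha(1+x)\,H_\alpha(1+x)^{-1}.
\end{equation}

Besides the elementary properties of root subgroups and reduced words, we use three facts from \cite[Chapters 8 and 9]{Sp}.
\begin{itemize}
\item[(G1)] The product map $N^+\times N^-\times H\to G$ is injective.
\item[(G2)] The cells $B^-wB^-$ are disjoint, and $B^-s_\alpha B^-\cdot B^-wB^-=B^-s_\alpha wB^-$ if $s_\alpha w$ is longer than $w$.
\item[(G3)] Let $\dw$ be the product of the elements $\ds_\alpha$ along a reduced word for $w$. If $\gamma$ and $w\gamma$ are both simple roots, then $\dw E^\gamma(t)\dw^{-1}=E^{w\gamma}(t)$. This is \cite[Proposition 9.3.5]{Sp}.
\end{itemize}

\vskip 3mm
{\bf 3.2 The seed of a word.}
A {\em word} $D$ is a finite sequence of positive letters $\alpha$ and negative letters $\ba$, where $\alpha\in\Pi$. Both $\alpha$ and $\ba$ have {\em colour} $\alpha$. The letters of colour $\alpha$ cut the word into intervals $(\alpha,0),(\alpha,1),\dots$, which form the {\em row} $\alpha$. These intervals, for all $\alpha\in\Pi$, are the vertices of the seed $\J(D)$. The first and the last vertex of each row are frozen. The vertex $(\alpha,i)$ has multiplier $d_\alpha$ and coordinate $x^\alpha_i$. The torus is denoted by $\X_D$.

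Put $\partial_v=x_v\,\partial/\partial x_v$. Consider a letter of colour $\alpha$ and sign $\sigma=\pm1$. Let $a$ and $b$ be the vertices of row $\alpha$ immediately to its left and right. For $\delta\ne\alpha$ let $a_\delta$ be the vertex of row $\delta$ containing the letter, and put $a_\alpha=a$. The Poisson bivector of $\J(D)$ is the sum, over all letters, of
\begin{equation}\label{biv}
\frac{\sigma}{2}\;\xi\wedge(\partial_b-\partial_a),\qquad\mbox{where}\quad \xi=\sum_{\delta\in\Pi}(\alpha,\delta)\,\partial_{a_\delta}.
\end{equation}
Thus the letter contributes $\sigma d_\alpha$ to $\he_{ab}$. For $\delta\neq\alpha$ it contributes $\sigma(\alpha,\delta)/2$ to each of $\he_{a_\delta b}$ and $\he_{aa_\delta}$. An entry joining an unfrozen vertex to a vertex of another row receives either two such halves or none, so the integrality condition holds.

This is the seed of \cite{FG}. The signs and the order of the indices of $C$ vary between the formulas of that paper, and (\ref{biv}) fixes them.

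By construction, $\J(AB)$ is obtained from $\J(A)$ and $\J(B)$ by gluing the last vertex of each row of $A$ to the first vertex of the same row of $B$, and then defrosting.

\begin{lemma}\label{row}
If all letters of $D$ are positive, the product $M$ of the coordinates in any one row Poisson commutes with every unfrozen coordinate.
\end{lemma}

{\bf Proof.} Let $\delta$ be the colour of the row. For a letter $\alpha$ we have $(\partial_b-\partial_a)M=0$ and $\xi M=(\alpha,\delta)M$. So this letter contributes $\frac12(\alpha,\delta)(\partial_b-\partial_a)$ to the vector field $\{\log M,\cdot\}$. At an unfrozen vertex the contributions of its two end letters cancel. $\square$

\vskip 3mm
{\bf 3.3 The evaluation map.}
For $x\in\X_D$ put $h(x)=\prod_\delta H^\delta(x_0^\delta)$. The element $\ev_D(x)\in G$ is $h(x)$ followed by one factor for each letter, in order. The factor is $E^\alpha H^\alpha(x_b)$ for a letter $\alpha$ and $F^\alpha H^\alpha(x_b)$ for a letter $\ba$. Since $H^\delta$ commutes with $E^\alpha$ and $F^\alpha$ for $\delta\neq\alpha$, each Cartan factor can be placed anywhere in its interval. Hence
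\begin{equation}\label{mult}
\ev_{AB}(\am(x,y))=\ev_A(x)\,\ev_B(y).
\end{equation}
Moving all Cartan factors to the right gives
\begin{equation}\label{ev}
\ev_D(x)=Z_1\cdots Z_l\cdot\prod_{\delta\in\Pi}H^\delta\Bigl(\prod_i x_i^\delta\Bigr).
\end{equation}
Here $Z_1,\dots,Z_l$ correspond to the letters. The $i$-th letter of colour $\alpha$ gives $E^\alpha(p)$ if it is positive and $F^\alpha(1/p)$ if it is negative, where $p=x_0^\alpha\cdots x_{i-1}^\alpha$.

A positive first letter can be {\em split off}:
\begin{equation}\label{split}
\ev_{\alpha D}(x)=E^\alpha(t)\,\ev_D(z),\qquad t=x_0^\alpha,\quad z_0^\alpha=x_0^\alpha x_1^\alpha .
\end{equation}
The other coordinates of $z$ are the other coordinates of $x$. The map $x\mapsto(t,z)$ is bijective.

Let $D^t$ be the word $D$ read backwards, with all signs changed. Each of these two operations changes the sign of (\ref{biv}), so $\J(D^t)\cong\J(D)$. This isomorphism takes $\ev_D$ to $\tau\circ\ev_D$, where $\tau$ is the antiautomorphism of $G$ that fixes $H$ and interchanges $E^\alpha(t)$ with $F^\alpha(t)$. We call it {\em transposition}.

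\begin{lemma}\label{inj}
If $D=\alpha_1\dots\alpha_l$ is a reduced word in positive letters, then $\ev_D$ and $\ev_{D^t}$ are injective.
\end{lemma}

{\bf Proof.} By (\ref{ev}) it is enough to recover the nonzero numbers $p_i$ from $u=E^{\alpha_1}(p_1)\cdots E^{\alpha_l}(p_l)$. For $p\neq0$ we have $E^\alpha(p)\in B^-s_\alpha B^-$. So, by (G2), $p_1$ is the only $p$ for which $E^{\alpha_1}(-p)u$ lies in $B^-s_{\alpha_2}\cdots s_{\alpha_l}B^-$. Continue by induction. For $D^t$, transpose. $\square$

\vskip 3mm
{\bf 3.4 The main theorem.}
Equip $G$ with the standard Poisson--Lie structure, normalized as in Subsection 3.8.

\begin{theorem}\label{main}
The map $\ev_D$ is Poisson for every word $D$. For any words $A,B$ and distinct $\alpha,\beta\in\Pi$ there are rational Poisson maps, commuting with $\ev$, as follows.
\begin{enumerate}
\item $\X_{A\ba\beta B}\to\X_{A\beta\ba B}$.
\item $\X_{A\alpha\beta B}\to\X_{A\beta\alpha B}$, if $C_{\alpha\beta}=0$.
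\item $\X_{A\alpha\beta\alpha B}\to\X_{A\beta\alpha\beta B}$, if $C_{\alpha\beta}C_{\beta\alpha}=1$.
\item $\X_{A\alpha\beta\alpha\beta B}\to\X_{A\beta\alpha\beta\alpha B}$, if $C_{\alpha\beta}C_{\beta\alpha}=2$.
\item $\X_{A\alpha\beta\alpha\beta\alpha\beta B}\to\X_{A\beta\alpha\beta\alpha\beta\alpha B}$, if $C_{\alpha\beta}C_{\beta\alpha}=3$.
\item $\X_{A\alpha\alpha B}\to\X_{A\alpha B}$.
\item $\X_A\times\X_B\to\X_{AB}$, which commutes with $\ev$ in the sense of (\ref{mult}).
\end{enumerate}
The maps 2--6 also exist with $\ba,\bb$ in place of $\alpha,\beta$. The maps 1 and 2 are isomorphisms of seeds. The maps 3, 4, 5 are cluster transformations made of $1$, $3$, $10$ mutations. The map 6 is a mutation followed by forgetting one coordinate. The map 7 is an amalgamation followed by defrosting.
\end{theorem}

Call a map between the tori of two words a {\em move} if it commutes with $\ev$ and its matching of frozen vertices sends the first and last vertex of each row to the first and last vertex of the same row.

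\begin{lemma}\label{short}
There are the following moves.

a) Isomorphisms of seeds $\ba\beta\to\beta\ba$ for $\alpha\ne\beta$, and $\alpha\beta\to\beta\alpha$ for $C_{\alpha\beta}=0$.

b) $\ba\alpha\to\alpha\ba$, given by the mutation at $(\alpha,1)$.

c) $\alpha\alpha\to\alpha$, given by mutating at $(\alpha,1)$ and forgetting this vertex.
\end{lemma}

{\bf Proof.} a) The two factors $Z$ in (\ref{ev}) commute. Interchanging letters of colours $\alpha\neq\beta$ and signs $\sigma,\sigma'$ changes the bivector by a multiple of $(\sigma+\sigma')(\alpha,\beta)$, which vanishes.

In b) and c) write $x_0,x,x_2$ for the coordinates of row $\alpha$. Label these vertices $0,v,2$, and write $\delta$ for the only vertex of a row $\delta\ne\alpha$.

b) Here $\varepsilon_{0v}=\varepsilon_{2v}=-1$ and $\varepsilon_{\delta v}=-C_{\alpha\delta}\ge0$. The mutation is
\begin{equation}\label{shuffle}
(x_0,\;x,\;x_2,\;x_0^\delta)\longmapsto
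\Bigl(\frac{x_0x}{1+x},\;\frac1x,\;\frac{x_2x}{1+x},\;x_0^\delta(1+x)^{-C_{\alpha\delta}}\Bigr).
\end{equation}
By (\ref{ev}), its compatibility with $\ev$ is the second identity in (\ref{sl2}), conjugated by $H^\alpha(x_0)$. The mutation negates the entries at $v$ and changes $\he_{\delta0}$ and $\he_{\delta2}$ from $(\alpha,\delta)/2$ to $-(\alpha,\delta)/2$. The remaining entries stay zero. The result is $\J(\alpha\ba)$.

c) Here $\varepsilon_{0v}=1$, $\varepsilon_{2v}=-1$ and $\varepsilon_{\delta v}=0$. Away from $v$, the only change in the matrix is that $\varepsilon_{02}$ becomes $1$. So forgetting $v$ leaves $\J(\alpha)$. The new coordinates are $x_0(1+x)$ and $x_2x/(1+x)$. By (\ref{ev}), compatibility with $\ev$ says that $E^\alpha(x_0)E^\alpha(x_0x)=E^\alpha(x_0(1+x))$. $\square$

\begin{proposition}\label{braid}
Let $s_\alpha s_\beta$ have order $m\ge3$. There is a move between the alternating words $\alpha\beta\alpha\dots$ and $\beta\alpha\beta\dots$ of length $m$ which is a cluster transformation made of $\binom{m-1}{2}$ mutations.
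\end{proposition}

{\bf Proposition \ref{braid} implies Theorem \ref{main}.}
The map 7 is $\am$. By Lemma \ref{amal}, formula (\ref{mult}) and the surjectivity of $\am$, each of the above moves can be performed between arbitrary words $A$ and $B$, and still commutes with $\ev$. So Lemma \ref{short} gives the maps 1, 2, 6, and Proposition \ref{braid} with $m=3,4,6$ gives the maps 3, 4, 5. Transposition gives the versions with bars. Mutations, amalgamations and coordinate projections are Poisson. The Poisson property of $\ev$ is proved in Subsection 3.8, which does not use Subsections 3.4--3.7. $\square$

\vskip 3mm
{\bf 3.5 Reflecting the first letter.}
For $\lambda=\sum n_\delta\delta$ in the root lattice, write
$$
x_0^\lambda=\lambda(h(x))=\prod_\delta(x_0^\delta)^{n_\delta}.
$$
The {\em reflection} $\X_{\alpha D}\to\X_{\ba D}$, $x\mapsto y$, is defined by $h(y)=s_\alpha(h(x))$ and $y_i^\delta=x_i^\delta$ for $i\geq1$. Thus $x_0^\lambda=y_0^{s_\alpha\lambda}$.

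\begin{lemma}\label{refl}
The reflection is a Poisson isomorphism, and
$$\ds_\alpha^{-1}\ev_{\alpha D}(x)\in U_\alpha\,\ev_{\ba D}(y).$$
\end{lemma}

{\bf Proof.} For $h\in H$, the first identity in (\ref{sl2}) gives
$$
hE^\alpha=hF^\alpha\ds_\alpha F^\alpha\in U_{-\alpha}\,\ds_\alpha\, s_\alpha(h)F^\alpha=\ds_\alpha U_\alpha\, s_\alpha(h)F^\alpha .
$$
This proves the inclusion.

Identify the span of the fields $\partial_{(\delta,0)}$ with the Lie algebra of $H$. For the first letter, $\xi=d_\alpha h_\alpha$ and $a=(\alpha,0)$. The reflection sends $\xi$ to $-\xi$ and $\partial_a$ to $\partial_a-h_\alpha$, and fixes every other $\partial_v$. It therefore changes the sign of the term (\ref{biv}) of the first letter. It fixes the terms of the other letters, since they do not involve $\partial_a$. $\square$

\vskip 3mm
{\bf 3.6 Sweeping an alternating word.}
Let $m$ be as in Proposition \ref{braid}. Let $\alpha_1,\alpha_2,\alpha_3,\dots$ be the sequence $\alpha,\beta,\alpha,\dots$, and put
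$$
n=m-1,\qquad K=\alpha_1\dots\alpha_n,\qquad \beta^*=\alpha_m,\qquad w=s_{\alpha_1}\cdots s_{\alpha_n}.
$$
The two words of the proposition are $K\beta^*$ and $\beta K$. They are reduced, and $ws_{\beta^*}=s_\beta w$, so $w\beta^*=\beta$. Both colours occur in $K$.

Let $V$ be the group generated by the $U_\theta$ with $\theta>0$ and $\theta\ne\beta^*$. It is normal in $N^+$, and $N^+=V\rtimes U_{\beta^*}$.

Let $D=KR$, where $R$ is either empty or the letter $\beta^*$. For $0\le k\le n$ set
$$
D_k=\alpha_{k+1}\dots\alpha_n\,R\;\ba_k\dots\ba_1 .
$$
{\em Round} $k$ leads from $D_{k-1}$ to $D_k$. It reflects the first letter $\alpha_k$, and then moves $\ba_k$ to the right past all positive letters by Lemma \ref{short} a), b). If $D$ has length $l$, this round mutates at
\begin{equation}\label{rounds}
(\alpha_k,1),\ (\alpha_k,2),\ \dots,\ \bigl(\alpha_k,\lfloor (l-k)/2\rfloor\bigr).
\end{equation}
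The $n$ rounds take a generic point $x\in\X_D$ to a point $y\in\X_{RK^t}$.

This map is not a cluster transformation, because of the reflections. However, all the words involved have the same vertices. So we can apply the same mutations to $\J(D)$ and {\em omit the reflections}. Denote the resulting cluster transformation by $\mu_D$. The following lemma compares the two procedures.

\begin{lemma}\label{sweep}
Let $g=\ev_D(x)$ and $X=\mu_D(x)$. Then:

i) $\dw^{-1}g\in V\,\ev_{RK^t}(y)$.

ii) $X_i^\rho=y_i^\rho$ for $\rho\in\{\alpha,\beta\}$ and $i\ge1$, and $X_0^\delta=x_0^\delta$ for $\delta\notin\{\alpha,\beta\}$.

iii) $X_0^\beta=y_0^{\beta^*}$.

iv) $\ds_\alpha^{-1}g\in N^+F^\alpha(X_0^\alpha)H$.
\end{lemma}

{\bf Proof.} i) Applying Lemma \ref{refl} once in each round gives
$$
\dw^{-1}g\in U_{\theta_1}\cdots U_{\theta_n}\ev_{RK^t}(y),\qquad \theta_k=s_{\alpha_n}\cdots s_{\alpha_{k+1}}\alpha_k .
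$$
As $K$ is reduced, $\theta_k>0$ and $w\theta_k<0$. Since $w\beta^*>0$, no $\theta_k$ equals $\beta^*$.

\vskip 2mm
For the other parts, run the two procedures side by side. Let $y$ and $X$ denote their current coordinates, regarded as rational functions on $\X_D$. Every step is Poisson, so both current matrices $\varepsilon$ are given by brackets on $\X_D$. By (\ref{pair}) this has the following consequence.
\begin{itemize}
\item[$(*)$] If $X_v=y_v$ and $X_i$ is a monomial $M$ in the $y$'s, then the exponent with which mutation at $v$ acts on $X_i$ is $\langle M,v\rangle$, computed in the seed of the current word.
\end{itemize}

ii) The equalities $X_i^\rho=y_i^\rho$ for $i\geq1$ hold at the start. Reflections do not touch these coordinates, and mutations preserve the equalities by $(*)$. A row $\delta\notin\{\alpha,\beta\}$ has a single vertex. Its coordinate is unchanged by Lemmas \ref{row} and \ref{zero}.

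\vskip 2mm
iii) Put $\lambda_k=s_{\alpha_k}\cdots s_{\alpha_1}\beta$. We show that $X_0^\beta=y_0^{\lambda_k}$ from the $k$-th reflection to the end of round $k$. This suffices, as $\lambda_n=w^{-1}\beta=\beta^*$. The reflections have the required effect by their definition, so consider a mutation in round $k$.

Write $\rho=\alpha_k$ and let $\rho'$ be the other colour. The word $\beta\alpha_1\dots\alpha_k$ is reduced, so $\lambda_k=p\rho+q\rho'$ with $p,q\ge0$. The mutation takes place at a vertex $v$ between adjacent letters $\bar\rho\rho$. Because $D$ alternates, $\bar\rho$ has already passed a letter $\rho'$. Hence $\langle y_0^{\rho'},v\rangle=0$. So $y_0^{\rho'}$ does not change, and
$$\langle y_0^{\lambda_k},v\rangle=p\,\langle y_0^\rho,v\rangle .$$
Since $p\ge0$, it follows from $(*)$ and (\ref{mut}) that $X_0^\beta$ is multiplied by the $p$-th power of the factor which multiplies $y_0^\rho$. The same is true of $y_0^{\lambda_k}$.

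\vskip 2mm
iv) We claim that after $j$ mutations of the first round
$$
X_0^\alpha=1/M,\qquad M=y_0^\alpha\cdots y_j^\alpha .
$$
For $j=0$ this holds because $s_\alpha\alpha=-\alpha$. The next mutation is at $v=(\alpha,j+1)$, between $\ba$ and $\alpha$. There $\langle M,v\rangle=-1$, so $X_0^\alpha$ is multiplied by $1+y_v$. By (\ref{shuffle}), the new value of $y_0^\alpha\cdots y_{j+1}^\alpha$ is $M/(1+y_v)$. This proves the claim.

At the end of the first round the word is $D_1=D^+\ba$, with $D^+$ positive, and $M$ is the product of the coordinates of row $\alpha$ to the left of $\ba$. By (\ref{ev}), $\ev_{D_1}(y)\in N^+F^\alpha(1/M)H$. Together with Lemma \ref{refl}, this gives iv) at this stage.

Apply Lemma \ref{row} to $D^+$ and amalgamate with $\ba$. It shows that $\langle M,v\rangle=0$ for every unfrozen vertex $v$ of $\J(D^+)$. By (\ref{rounds}), the later rounds mutate only at such vertices. So by $(*)$ and Lemma \ref{zero}, $X_0^\alpha$ does not change again. $\square$

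\vskip 3mm
{\bf 3.7 A proof of Proposition \ref{braid}.}
Let $Q$ be the group generated by $U_\alpha$, $U_\beta$ and $H$. It has dimension $m+|\Pi|$, as do $\X_{K\beta^*}$ and $\X_{\beta K}$. By Lemma \ref{inj}, $\ev$ maps each of these two tori birationally to $Q$. Fix a generic $g\in Q$.

\vskip 2mm
{\it Functions of $g$.} There is at most one point $y\in\X_{\beta^*K^t}$ with
\begin{equation}\label{char}
\dw^{-1}g\in V\,\ev_{\beta^*K^t}(y).
\end{equation}
Indeed, splitting off the first letter writes $\ev(y)$ as $E^{\beta^*}(t)\,\ev_{K^t}(u)$, with $\ev_{K^t}(u)\in B^-$. By (G1) and the decomposition $N^+=V\rtimes U_{\beta^*}$, the element $g$ determines $t$ and $\ev_{K^t}(u)$. By Lemma \ref{inj} it determines $u$.

Again by (G1), there is at most one number $f$ with $\ds_\alpha^{-1}g\in N^+F^\alpha(f)H$. Finally, let $\delta(g)$ be the value of a root $\delta$ on the Cartan part of $g$. We shall show that both words can be mutated to the following list of coordinates:
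\begin{equation}\label{list}
f,\qquad y_0^{\beta^*},\qquad y_i^\rho\ \ (\rho\in\{\alpha,\beta\},\ i\ge1),\qquad \delta(g)\ \ (\delta\notin\{\alpha,\beta\}).
\end{equation}

{\it The word $K\beta^*$.} Lemma \ref{sweep} with $R=\beta^*$ says that $y$ and $f$ exist, and that $\mu_{K\beta^*}$ produces the list (\ref{list}).

\vskip 2mm
{\it The word $\beta K$.} Split off the first letter: $g=E^\beta(t)g'$, where $g'=\ev_K(z)$. Apply the mutations of $\mu_K$ to $\J(\beta K)$, at the unfrozen vertices of $\J(K)$, and put $X=\mu_K(z)$. By Lemma \ref{amal}, the resulting coordinates are $t$ at $(\beta,0)$, then $X_0^\beta/t$ at $(\beta,1)$, and the remaining coordinates of $X$ elsewhere.

Lemma \ref{sweep} with empty $R$ gives a point $u\in\X_{K^t}$ with $\dw^{-1}g'\in V\ev_{K^t}(u)$. By (G3) and the normality of $V$,
$$
\dw^{-1}g=E^{\beta^*}(t)\,\dw^{-1}g'\in V\,E^{\beta^*}(t)\,\ev_{K^t}(u).
$$
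Comparing with (\ref{char}), we see that $(t,u)$ is the point $y$ with its first letter split off. So (\ref{split}) and Lemma \ref{sweep} iii) give
$$
t=y_0^{\beta^*},\qquad X_0^\beta/t=u_0^{\beta^*}/t=y_1^{\beta^*}.
$$
By Lemma \ref{sweep} ii), the $X_i^\rho=u_i^\rho$ with $i\geq1$ are the other $y_i^\rho$ in (\ref{list}), and $X_0^\delta=\delta(g)$. Lastly, $\ds_\alpha^{-1}E^\beta(t)\ds_\alpha\in N^+$, so Lemma \ref{sweep} iv) gives $X_0^\alpha=f$. We have obtained the list (\ref{list}) again.

\vskip 2mm
{\it The two seeds coincide.} Match the vertices of the two mutated seeds which carry the same entry of (\ref{list}), and call this bijection $\varphi$. In both seeds $f$ sits at $(\alpha,0)$, and $y_0^{\beta^*}$ sits at $(\beta,0)$. In both, the last coordinate of row $\rho$ of $y$ sits at the last vertex of row $\rho$, and $\delta(g)$ sits in row $\delta$. So $\varphi$ respects the ends of the rows.

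The bijection $\varphi$ preserves colours, except that it matches $(\beta^*,1)$ with $(\beta,1)$. Since $w\beta^*=\beta$, it preserves the multipliers.

The maps $\ev$ are Poisson by Subsection 3.8, and so are the mutations. Hence $Q$ is a Poisson subvariety of $G$, and both matrices $\he$ are the matrix of brackets of the logarithms of the functions (\ref{list}) on $Q$. They are therefore equal, including the entries between frozen vertices. Thus $\varphi$ is an isomorphism of seeds, and
$$
\mu_K^{-1}\circ\varphi\circ\mu_{K\beta^*}:\ \X_{K\beta^*}\lra\X_{\beta K}
$$
is a cluster transformation. It sends the point over $g$ to the point over $g$, so it is a move. By (\ref{rounds}), the number of its mutations is
$$
\sum_{k=1}^{m-1}\Bigl(\Bigl\lfloor\frac{m-k}{2}\Bigr\rfloor+\Bigl\lfloor\frac{m-1-k}{2}\Bigr\rfloor\Bigr)
=\sum_{k=1}^{m-1}(m-1-k)=\binom{m-1}{2}.\qquad\square
$$

\vskip 3mm
{\bf 3.8 The Poisson property of $\ev$.}
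Choose root vectors so that $[e_\theta,e_{-\theta}]$ is the coroot of $\theta$, and put
$$
r=\frac12\sum_{\theta>0}d_\theta\,e_\theta\wedge e_{-\theta}.
$$
In the right trivialization of the tangent bundle, the standard Poisson--Lie bivector is $\pi(g)={\rm Ad}_g\,r-r$. This formula fixes its normalization, which is otherwise a matter of a constant factor. The bivector vanishes on $H$, and the multiplication in $G$ is a Poisson map.

Since $\am$ is surjective and Poisson, (\ref{mult}) reduces the claim to a word of one letter. Let this letter have colour $\alpha$ and sign $\sigma$. Let $L\subset G$ be generated by $H$ and $U_{\pm\alpha}$.

Identify bivectors with operators on the Lie algebra by the invariant form for which $e_\theta$ and $e_{-\theta}$ have product $1/d_\theta$. Then $r-\frac12d_\alpha e_\alpha\wedge f_\alpha$ becomes a multiple of the operator which is $0$ on the Lie algebra of $L$, and $\pm1$ on the root spaces of $\pm\theta$ for $\theta>0$, $\theta\neq\alpha$. These three eigenspaces are $L$-stable. Therefore
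$$
\pi(g)=\frac{d_\alpha}{2}\,({\rm Ad}_g-1)(e_\alpha\wedge f_\alpha)\qquad\mbox{for } g\in L.
$$

By (\ref{ev}), $\ev(x)=\exp(t\zeta)h$. Here $\zeta=e_\alpha$ if $\sigma=1$ and $\zeta=f_\alpha$ if $\sigma=-1$. Further, $t=x_a^\sigma$, and $h\in H$ depends on $x_a,x_b$ only through their product. In both cases the commutation relations of ${\mathfrak{sl}}_2$ give
$$
\pi(\ev(x))=\frac12\,(t\zeta)\wedge(d_\alpha h_\alpha).
$$
The vector $t\zeta$ rescales $t$ and keeps $h$ fixed, so it is the image of $\sigma(\partial_a-\partial_b)$. The vector $d_\alpha h_\alpha$ acts by left multiplication on the factor $h(x)$, so it is the image of $\xi$. Hence $\pi(\ev(x))$ is the image of the bivector (\ref{biv}). This completes the proof of Theorem \ref{main}. $\square$

\vskip 3mm
{\bf 3.9 Examples.}
Formula (\ref{rounds}) gives the mutations explicitly. For $m=3$ there is one, at $(\alpha,1)$. For $m=4$ there are three, at $(\alpha,1),(\beta,1),(\alpha,1)$. For $m=6$ they are, in the order of application,
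$$
\underbrace{(\alpha,1),(\alpha,2),(\beta,1),(\beta,2),(\alpha,1),(\beta,1)}_{\mu_{K\beta^*}},\quad
\underbrace{(\alpha,1),(\beta,2),(\alpha,2),(\alpha,1)}_{\mu_K^{-1}} .
$$
The eighth and ninth mutations commute. Interchange them, and read the word $\alpha\beta\alpha\beta\alpha\beta$ from the other end, so that $(\alpha,i)$ and $(\beta,3-i)$ change places. The result is the sequence checked by computer in \cite[Subsection 3.7]{FG}.

\end{document}
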